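\documentclass{amsart}
\usepackage[margin=100pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Varifolds with prescribed contact angle]{A Short Proof of Allard-Type Regularity for Varifolds with Prescribed Contact Angle}
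\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G.~Wang's theorem that an integral varifold with prescribed contact angle is a $C^{1,\gamma}$ hypersurface with boundary near a point where it has a multiplicity-one tangent half-hyperplane. An explicit example shows that the original statement needs one exception. We identify the exception exactly and prove the conclusion at all other points, for all angles and all $C^1$ metrics. The proof rests on the monotonicity formula, interior regularity, and Liouville's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Two fluids at rest in a container $\Omega\subset\R^{n+1}$ are separated by an interface which is critical for Gauss' free energy
\[
\cH^n(\partial E\setminus\partial\Omega)-\int_{\partial E\cap\partial\Omega}\cos\theta\,d\cH^n+\int_E f\,dX,
\]
where $E$ is the region filled by one fluid. A smooth interface has prescribed mean curvature and meets the wall at the angle $\theta$. For minimizers, regularity up to the wall was studied by Taylor \cite{Tay} and by De Philippis and Maggi \cite{DPM}. For other critical points, such as those of min-max theory \cite{LZZ,DMDP}, one needs a boundary version of Allard's theorem \cite{All}. When $\theta\equiv\frac\pi2$ this is due to Gr\"uter and Jost \cite{GJ}.

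We first describe the Euclidean case; general metrics appear in Section \ref{sec:main}. Let $\Omega$ be a bounded closed domain with $C^2$ boundary and let $\theta\in C^1(\partial\Omega,(0,\pi))$. Let $V$ be an integral $n$-varifold supported in $\Omega$, with bounded first variation and bounded generalized mean curvature $\boldsymbol H$. Following Kagaya and Tonegawa \cite{KT} and Wang \cite{Wan}, we say that $V$ has \emph{prescribed contact angle} $\theta$ if there is a measurable set $U\subset\partial\Omega$ such that
\begin{equation}\label{eq:angle}
\delta V(\varphi)-\delta|U|(\cos\theta\,\varphi)=\int\langle\boldsymbol H,\varphi\rangle\,d\|V\|
\end{equation}
for every $C^1_c$ vector field $\varphi$ tangent to $\partial\Omega$.

The main theorem of \cite{Wan} asserts that $\spt\|V\|$ is a $C^{1,\gamma}$ hypersurface with boundary near any $X\in\partial\Omega$ at which $V$ has a multiplicity-one tangent half-hyperplane $H$. In this generality the assertion is false, as Example \ref{ex} shows. Call such a point $X$ \emph{exceptional} if all three of the following hold:
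\begin{enumerate}[\normalfont(a)]
\item $H$ is orthogonal to $\partial\Omega$;
\item $\theta(X)\neq\frac\pi2$;
\item both $U$ and $\partial\Omega\setminus U$ have positive $\cH^n$-measure in every neighborhood of $X$.
\end{enumerate}
We prove Wang's conclusion at every point where it is true.

\begin{theorem}\label{thm:E}
Let $V$ be as above, with prescribed contact angle $\theta$ and a multiplicity-one tangent half-hyperplane at $X\in\partial\Omega$. Then $\spt\|V\|$ is a $C^{1,\gamma}$ hypersurface with boundary near $X$, for some $\gamma\in(0,1)$, if and only if $X$ is not exceptional.

Moreover, at an exceptional point $|\cos\theta(X)|\ge\eps(n)>0$. Along the radii defining the tangent cone, the density ratio of $U$ at such a point tends to $1$ if $\theta(X)>\frac\pi2$, and to $0$ if $\theta(X)<\frac\pi2$.
\end{theorem}

The completely wetted wall in the last sentence is the possibility omitted from the case analysis in \cite[Section 8]{Wan}. Every case listed there is covered by Theorem \ref{thm:E}.

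\begin{corollary}\label{cor:angle}
If $X$ is not exceptional, then at each point $Y\in\spt\|V\|\cap\partial\Omega$ near $X$ the hypersurface is orthogonal to $\partial\Omega$ or makes the angle $\theta(Y)$ with $U$. If it is not orthogonal at $X$, the second alternative holds near $X$.
\end{corollary}

There are two earlier approaches. Wang adapts Simon's theory of cylindrical tangent cones \cite{Sim93}. This requires a compactness theorem with integrality, weighted $L^2$ estimates, non-concentration of the excess, boundary regularity of blow-ups, and a second version of the argument near $\theta=\frac\pi2$. De Masi, Edelen, Gasparetto and Li \cite{DEGL} independently treated angles other than $\frac\pi2$ by viscosity methods, through a boundary maximum principle and a partial Harnack inequality. They also derive the bound on the first variation from a density bound, whereas we assume it, as \cite{Wan} does. For another notion of capillary varifold see \cite{WZ25}, and for stable hypersurfaces see \cite{WZ26}.

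Our proof needs none of these tools. It has two steps. First, a soft argument shows that $V$ is close to a half-hyperplane at all nearby points and all small scales. The reason is that the wetted fraction of a ball depends continuously on the radius, while its only possible limits are $0$, $\frac12$ and $1$.

Second, let $h$ be the height above the wall, and let $\cE(X)$ be the oscillation of the tangent plane in the \emph{interior} ball $B_{h(X)/2}(X)$. We show that $\cE(X)$ is at most half the supremum of $\cE$ over $B_{Mh(X)}(X)$, up to an error $h(X)$. If this failed, $\cE$ would be at most some $2\eps$ in a large ball, and the tilt at height $h$ would be $O(\eps\log\frac1h)$. This bound is integrable. We can therefore linearize the first variation up to the wall by dominated convergence, and Liouville's theorem gives a contradiction. The second step does not use the value of the angle.

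Several ideas are borrowed. The reflected monotonicity formula comes from \cite{GJ,KT}. The use of high-density points along the edge, and of variations parallel to the wall, comes from \cite{Sim93,Wan}. Lemma \ref{lem:K} is a counterpart of \cite[Theorem 4.1]{Wan}, and Lemma \ref{lem:W} is related to the boundary rigidity theorem of \cite{DEGL}. Proving flatness at all scales before any decay goes back to Reifenberg \cite{Rei}. The blow-up in the second step is modeled on Simon's proof of the Schauder estimates \cite{Sim97}; see also White \cite{Whi}. Example \ref{ex} is a constant-angle Euclidean variant of an example in \cite[Remark 1.20]{DEGL}.

Section \ref{sec:main} fixes notation and states the theorem for $C^1$ metrics. Section \ref{sec:triple} contains the density estimates. The two steps occupy Sections \ref{sec:flat} and \ref{sec:decay}, and Section \ref{sec:proof} proves the main results. The appendix deduces interior regularity under $C^1$ metrics from published theorems.

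\section{Main Theorem}\label{sec:main}

\subsection{Basic Notation}
\begin{itemize}
\item Points are written $X=(x_1,x_2,y)$ with $y\in\R^{n-1}$, and $h(X)=x_1$. We put $\HH=\{h\ge0\}$, $P=\{h=0\}$ and $\sigma=\cH^n\llcorner P$.
\item $\bar X=(0,x_2,y)$ and $\tilde X=(-x_1,x_2,y)$. A vector field is \emph{tangential} if its first component vanishes on $P$.
\item $B_r(X)$ is an open Euclidean ball, $B_r=B_r(0)$, and $\omega_n$ is the volume of the unit $n$-ball. The Euclidean metric is $\delta$.
\item Planes are identified with their orthogonal projections, and $\nabla_Sh$ is the projection of $e_1$ to the plane $S$.
\item Closed sets converge in the Kuratowski (local Hausdorff) sense.
\end{itemize}

\subsection{Varifolds}
We use the notation and basic facts of \cite{Sim83}. In particular, $|M|$ is the multiplicity-one varifold of $M$. For a $C^1$ metric $g$, the first variation of the $g$-mass is
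\[
\delta^gV(\varphi)=\int\dv^g_S\varphi\,\sqrt{\det g_S}\,dV(X,S).
\]
When $g$ is close to $\delta$,
\begin{equation}\label{eq:g}
\dv^g_S\varphi\,\sqrt{\det g_S}=\dv_S\varphi+O\big(|g-\delta||D\varphi|+|Dg||\varphi|\big).
\end{equation}
We use Allard's interior theorem in the following form. Throughout, $\alpha=\frac14$.

\begin{theorem}[Interior regularity]\label{thm:allard}
Let $V_k$ be integral $n$-varifolds in an open set $O\subset\R^{n+1}$ converging to $|T\cap O|$, where $T$ is a hyperplane. Suppose that $g_k\to\delta$ in $C^1$ and that $|\delta^{g_k}V_k(\varphi)|\le o(1)\int|\varphi|\,d\|V_k\|$ for all $\varphi\in C^1_c(O)$. Then in each compact subset of $O$, for large $k$, $V_k$ is a multiplicity-one graph over $T$. The graph functions are bounded in $C^{1,\alpha}$ and tend to $0$ in $C^1$.
\end{theorem}

For Theorem \ref{thm:E} we only need metrics that are pullbacks of $\delta$ by diffeomorphisms tending to the identity in $C^2$. The statement is then the classical one \cite{All}, \cite[Theorem 24.2]{Sim83}. For general $C^1$ metrics see Appendix \ref{app}.

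\subsection{Main Results}
Let $g$ be a $C^1$ metric near $\Omega$. We read \eqref{eq:angle} and the definition of exceptional points with first variations, mass, mean curvature and angles taken with respect to $g$.

\begin{theorem}\label{thm:G}
Let $V$ be an integral $n$-varifold in $\Omega$ with bounded first variation, bounded generalized mean curvature and prescribed contact angle $\theta$, all under the metric $g$. Suppose that $V$ has a multiplicity-one tangent half-hyperplane at $X\in\partial\Omega$. Then all conclusions of Theorem \ref{thm:E} and Corollary \ref{cor:angle} hold.
\end{theorem}

\begin{example}\label{ex}
Let $n\ge2$, $g=\delta$, $\Omega=\overline{B_3}\setminus B_1(-e_1)$ and $\theta\equiv\frac{5\pi}6$. Put $d_0=e_1$ and $d_\pm=-\frac12e_1\pm\frac{\sqrt3}2e_2$, and consider the stationary triple junction formed by
\[
H_i=\{td_i+(0,0,y):t\ge0,\ y\in\R^{n-1}\},\qquad i\in\{0,+,-\}.
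\]
Let $V=\sum_i|H_i\cap\Omega|$. The ball $B_1(-e_1)$ misses $H_0$ and meets $H_\pm$ in the disc $D_\pm=\{(t-\frac12)^2+|y|^2<\frac14\}$. Let $U$ be the union of the two smaller caps of $\partial B_1(-e_1)$ bounded by $\partial D_\pm$. These caps have angular radius $\frac\pi6$ and touch only at $0$.

The sheet $H_\pm\setminus D_\pm$ makes the angle $\frac{5\pi}6$ with its cap, and all sheets meet $\partial B_3$ orthogonally. Hence $V$ has bounded first variation and satisfies \eqref{eq:angle} with $\boldsymbol H=0$. Near $0$, the set $H_\pm\setminus D_\pm$ is the cusp $\{0\le t\le t^2+|y|^2\}$, which has density zero. So the tangent cone of $V$ at $0$ is $|H_0|$. Nevertheless, every point $(0,0,y)$ with $0<|y|<3$ is a triple junction point of $\spt\|V\|$.
\end{example}

\section{$\mu$-stationary triples}\label{sec:triple}

\subsection{Monotonicity formula}
\begin{definition}
Let $V$ be an integral $n$-varifold in $B_R$ supported in $\HH$, let $b:P\cap B_R\to[0,1]$ be measurable, and let $g$ be a $C^1$ metric on $B_R$. The triple $\cV=(V,b,g)$ is \emph{$\mu$-stationary in $B_R$} if $|g-\delta|+R|Dg|\le\mu$ and
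\begin{equation}\label{eq:stat}
\Big|\delta^gV(\varphi)+\int b\,\dv_P\varphi\,d\sigma\Big|\le\frac\mu R\int|\varphi|\,d(\|V\|+\sigma)
\end{equation}
for all tangential $\varphi\in C^1_c(B_R)$. We write $\Sigma=\spt\|V\|$, $m=\|V\|+b\sigma$, and
\[
\Theta(X,r)=\frac{m(B_r(X))+m(B_r(\tilde X))}{\omega_nr^n}.
\]
\end{definition}

By \eqref{eq:stat}, $|Db|\le\mu/R$ on $P\setminus\Sigma$. Conversely, on a ball where $|Db|\le\mu/R$, the triple $(V,0,g)$ is $2\mu$-stationary. For $Z\in P$, the \emph{rescaling} of $\cV$ at $(Z,r)$ consists of the image of $V$ under $X\mapsto(X-Z)/r$, together with $b(Z+r\,\cdot)$ and $g(Z+r\,\cdot)$. It is $\mu$-stationary in $B_{(R-|Z|)/r}$.

\begin{lemma}\label{lem:mono}
Let $\mu\le\mu_0(n)$, $X\in\HH$, $B_r(X)\subset B_R$ and $0<s\le r$. Then, with $C=C(n)$,
\[
\Theta(X,s)\le(1+C\mu)\Theta(X,r)+C\mu .
\]
\end{lemma}

\begin{proof}
Suppose first that $g(X)=\delta$. Let $\phi\ge0$ be a smooth nonincreasing function that equals $1$ near $0$ and is supported in $[0,1)$. For $t\le r$ put
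\[
\varphi(Y)=\sum_{X'=X,\tilde X}\phi\Big(\frac{|Y-X'|}t\Big)(Y-X'),\qquad I(t)=\int\sum_{X'=X,\tilde X}\phi\Big(\frac{|Y-X'|}t\Big)dm(Y).
\]
The field $\varphi$ is tangential. Since $|Y-X|\le|Y-\tilde X|$ on $\HH$, we have $|g-\delta|\le\mu t/R$ on $\HH\cap\spt\varphi$. So \eqref{eq:g} and \eqref{eq:stat} give
\[
nI-tI'\le C\frac{\mu t}R\,(I+tI'+t^n).
\]
Therefore $e^{C\mu t/R}(t^{-n}I+1)$ is nondecreasing. Let $\phi$ increase to $1_{[0,1)}$.

In general, apply a linear map which preserves $\HH$, is within $C\mu$ of the identity, and takes $g(X)$ to $\delta$. It changes $m$, $|Y-X|$ and $|Y-\tilde X|=(|Y-X|^2+4h(X)h(Y))^{1/2}$ by factors $1+O(\mu)$. This proves the lemma for $s\le(1-C\mu)r$, and for larger $s$ it is trivial.
\end{proof}

The density of $\|V\|$ is at least $1$ at $\|V\|$-a.e.\ point, and such points are dense in $\Sigma$. Letting $s\to0$ gives
\begin{equation}\label{eq:lower}
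\Theta(X,r)\ge1-C\mu\ \text{ for all }X\in\Sigma,\qquad \Theta(X,r)\ge2-C\mu\ \text{ for $\|V\|$-a.e. }X\in P.
\end{equation}

\subsection{Blow-up sequences}
\begin{definition}
A \emph{blow-up sequence} is a sequence of triples $\cV_k$, $\mu_k$-stationary in $B_{R_k}$, with $\mu_k\to0$, $R_k\to\infty$ and $\sup_k\Theta_k(0,R_k)<\infty$. It has \emph{type $0$} if $\sup b_k\to0$. It has \emph{type $\beta\in(0,1)$} if $b_k=\beta_k1_{W_k}$, where $W_k\subset P$ has locally finite perimeter and $|\beta_k-\beta|+R_k|D\beta_k|\le\mu_k$. In that case we put $K_k=\spt|D1_{W_k}|=\overline{\partial^*W_k}$.
\end{definition}

By Lemma \ref{lem:mono}, along a subsequence $V_k\to V'$ as varifolds, $b_k\to b'$ weakly$^*$, $\Sigma_k\to\Sigma'$, and (for type $\beta>0$) $K_k\to K'$. We call $(V',b')$ a \emph{limit}. The varifold $V'+b'|P|$ is stationary for tangential fields. Adding its mirror image gives a stationary varifold in $\R^{n+1}$, called the \emph{double}. Its density ratios $\Theta'(X,r)$ increase from the density $\Theta'(X)$ to a finite number $\Theta'_\infty$ independent of $X$. We record four facts.

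\begin{enumerate}[\normalfont(B1)]
\item By \eqref{eq:lower}, $\Theta'\ge1$ on $\Sigma'$. Hence $\Sigma'$ and $\spt\|V'\|$ agree in $\{h>0\}$, and they agree everywhere if $b'=0$.

\item By Lemma \ref{lem:mono}, $\limsup\Theta_k(X_k,r_k)\le\Theta'_\infty$ whenever $X_k\in\HH$ and $r_k>0$ are bounded. If $Z_k\in P$ and $r_k>0$ are bounded, the rescalings at $(Z_k,r_k)$ form a blow-up sequence, and the type is preserved. We mark its limits with a double prime; thus $\Theta''_\infty\le\Theta'_\infty$.

\item If $X$ belongs to the \emph{spine} $\{\Theta'=\Theta'_\infty\}$, equality in the monotonicity formula gives $Y-X\in S$ for a.e.\ $(Y,S)$ in the double. Test stationarity with $f(Y)(Y-X)$ and with $f(Y)(X-X')$, where $X,X'$ lie in the spine. This shows that the weight of the double is homogeneous about $X$ and invariant under translation by $X-X'$. In particular, the spine is empty or an affine subspace.

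\item For type $\beta>0$, each point of $P\setminus K'$ has a neighborhood in which $1_{W_k}$ is constant for large $k$. In that neighborhood $b'\equiv0$ or $b'\equiv\beta$. Also $\Sigma'=\spt\|V'\|$ there, by \eqref{eq:lower} applied to $(V_k,0,g_k)$.
\end{enumerate}

\subsection{Lower bounds for the density}
\begin{lemma}\label{lem:W}
If a limit has $V'\neq0$ and $\spt\|V'\|\subset P$, then $\Theta'_\infty\ge2$.
\end{lemma}

\begin{proof}
Testing with $\eta he_1$, where $\eta$ is a cutoff, shows that $\nabla_Sh=0$ $V'$-a.e. Choose $R$ with $\|V'\|(B_R)>0$. Then $\int_{B_{R+1}}|\nabla_Sh|^2dV_k\to0$. By the Besicovitch covering theorem, there are $\eps_k\to0$ and points $X_k\in B_R$, at which $\|V_k\|$ has density at least $1$, such that
\[
\int_{B_r(X_k)}|\nabla_Sh|^2\,dV_k\le\eps_k\|V_k\|(B_r(X_k))\qquad\text{for all }r\le1.
\]
By (B1), $h(X_k)\to0$. If $h(X_k)=0$ infinitely often, Lemma \ref{lem:mono} and (B2) give $\Theta'_\infty\ge2$.

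Otherwise rescale at $(\bar X_k,h(X_k))$. In a limit, $S=P$ holds $V''$-a.e. Since $V''$ is stationary in $\{h>0\}$, its weight is invariant there under translations along $P$. By (B1), $\Theta''(e_1)\ge1$, so $\|V''\|\ge\cH^n\llcorner\{h=1\}$. Hence $\Theta'_\infty\ge\Theta''_\infty\ge2$.
\end{proof}

For $\beta\in[0,1)$, a \emph{$\beta$-model} is a pair $(|H|,\beta1_{P_+})$. Here $P_+$ is a half-space of $P$, with boundary $L$, and $H\subset\HH$ is the closed half-hyperplane with boundary $L$ that makes the angle $\arccos(-\beta)$ with $P_+$. A $\beta$-model has $\Theta'_\infty=1+\beta$.

\begin{lemma}\label{lem:C}
Suppose that a limit has $b'=\beta1_{P_+}$ with $\beta\in(0,1)$, that $L=\partial P_+$ lies in the spine, and that $\Theta'_\infty\le1+\beta$. Then the limit is a $\beta$-model.
\end{lemma}

\begin{proof}
Since $b'$ is not constant, $V'\ne0$. By Lemma \ref{lem:W}, $\spt\|V'\|$ contains a point with $h>0$. Let $H$ be the half-hyperplane bounded by $L$ through this point. By (B1) and (B3), $\|V'\|$ has density at least $1$ on $H\setminus L$, so $\|V'\|\ge\cH^n\llcorner H$. Since $H$ and $P_+$ already contribute $1+\beta$ to every density ratio centered on $L$, equality holds. By (B3), $V'=|H|$. Stationarity along $L$ determines the angle.
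\end{proof}

\begin{lemma}\label{lem:K}
For a limit of a sequence of type $\beta>0$, we have $\Theta'\ge1+\beta$ on $K'$.
\end{lemma}

\begin{proof}
Fix $R$ and put
\[
\Theta_*=\liminf_{k\to\infty}\ \inf\{\Theta_k(Z,r):Z\in\partial^*W_k\cap B_R,\ 0<r\le1\}.
\]
Then $\Theta'\ge\Theta_*$ on $K'\cap B_R$. Suppose that $\Theta_*<1+\beta$. Along a subsequence, choose admissible $Z_k,r_k$ with $\Theta_k(Z_k,r_k)\to\Theta_*$. By De Giorgi's blow-up theorem for the reduced boundary, we can choose $s_k=o(\min\{r_k,R-|Z_k|\})$ so that, along a further subsequence, $(W_k-Z_k)/s_k$ converges in $L^1_{\rm loc}$ to a half-space $P_+$.

Take a limit of the rescalings at $(Z_k,s_k)$. It has $b''=\beta1_{P_+}$, and $\Theta''_\infty\le\Theta_*$ by Lemma \ref{lem:mono}. By (B4), each point of $\partial P_+$ is a limit of rescaled points of $\partial^*W_k\cap B_R$. So $\Theta''\ge\Theta_*$ on $\partial P_+$, which therefore lies in the spine. Lemma \ref{lem:C} gives $\Theta''_\infty=1+\beta>\Theta_*$, a contradiction.
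\end{proof}

\section{Flatness at all scales}\label{sec:flat}

In this section and the next we assume the following.

\begin{hypothesis}\label{hyp}
The blow-up sequence $\cV_k$ has type $\beta\in[0,1)$ and converges to a $\beta$-model $(|H|,\beta1_{P_+})$ with $0\in L=\partial H$.
\end{hypothesis}

\begin{theorem}\label{thm:eps}
There are $\gamma\in(0,1)$ and a neighborhood of $0$ in which, for all large $k$, $V_k$ is a multiplicity-one $C^{1,\gamma}$ hypersurface with boundary. This hypersurface is transversal to $P$ and its boundary lies in $P$.
\end{theorem}

The proof is completed in Section \ref{sec:decay}. Note first that whenever a sequence of type $\beta$ converges to a $\beta$-model,
\begin{equation}\label{eq:model}
\Sigma'=H,\qquad\text{and}\qquad K'=L\ \text{ if }\beta>0.
\end{equation}
Indeed, for $\beta>0$ we have $\Theta'\le2\beta<1+\beta$ on $P\setminus L$, so $K'\subset L$ by Lemma \ref{lem:K}. The rest follows from (B1) and (B4).

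\begin{proposition}\label{prop:flat}
Let $X_k\in\Sigma_k$ and $r_k>0$ be bounded, with $h(X_k)\le r_k$. Then every limit of the rescalings at $(\bar X_k,r_k)$ is a $\beta$-model.
\end{proposition}

\begin{proof}
\emph{The case $\beta=0$.} A limit has $b''=0$, $\Sigma''\ne\emptyset$ and $\Theta''_\infty\le1$. By (B1), the support of the double coincides with its spine. By (B3), the double is then a multiplicity-one hyperplane. This hyperplane is symmetric about $P$, and it differs from $P$ by Lemma \ref{lem:W}. So it is orthogonal to $P$.

\emph{The case $\beta>0$.} We first rescale at $(Z_k,s_k)$, where $Z_k\in K_k$ and $s_k>0$ are any bounded sequences. Let $L''$ be the intersection of $P$ with the spine of a limit. By (B2) and Lemma \ref{lem:K}, $\Theta''_\infty=1+\beta$ and $0\in K''\subset L''$. If $L''=P$, then (B3) gives $\|V''\|=(\frac{1+\beta}2-b'')\sigma\ne0$, contrary to Lemma \ref{lem:W}. So $L''$ is a proper linear subspace of $P$. By (B4), either $b''\equiv0$, or $b''\equiv\beta$, or $b''$ is $\beta$ times the indicator of a half-space bounded by $L''$. In the last case the limit is a $\beta$-model, by Lemma \ref{lem:C}.

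Consider the continuous functions
\[
w_k(s)=\frac{\sigma(W_k\cap B_s(Z_k))}{\omega_ns^n}.
\]
We have shown that, for every bounded sequence $s_k$, the accumulation points of $w_k(s_k)$ lie in $\{0,\frac12,1\}$. By \eqref{eq:model}, $Z_k$ accumulates only on $L$, so $w_k(1)\to\frac12$. If $w_k(s_k)$ accumulated at $0$ or $1$, then for infinitely many $k$ some intermediate radius would give the value $\frac14$ or $\frac34$. This is impossible. So all limits centered on $K_k$ are $\beta$-models.

Now let $Z_k$ be a point of $K_k$ nearest to $X_k$, and let $d_k=|X_k-Z_k|$. These are bounded because $0\in K'$. If $d_k>0$ along a subsequence, rescale at $(Z_k,d_k)$. By \eqref{eq:model}, the images of $X_k$ accumulate at points of a model half-hyperplane at distance $1$ from its boundary. Thus $h(X_k)/d_k\to\sqrt{1-\beta^2}$. In all cases $d_k\le Cr_k$ for large $k$. So the rescalings at $(\bar X_k,r_k)$ differ from those at $(Z_k,r_k)$ by bounded translations along $P$.
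\end{proof}

Let $\kappa=\frac14\sqrt{1-\beta^2}$, and write $T_X$ for the tangent plane of $\Sigma_k$ at a regular point $X$.

\begin{corollary}\label{cor:flat}
For large $k$ we have $\|V_k\|(P\cap B_5)=0$, and the following hold at every $X\in\Sigma_k\cap B_5$ with $h(X)>0$.
\begin{enumerate}[\normalfont(a)]
\item In $B_{h(X)/2}(X)$, $V_k$ is a multiplicity-one $C^{1,\alpha}$ hypersurface on which $|\nabla_{T_Y}h|\ge\kappa$ and $|T_Y-T_X|\le C(|Y-X|/h(X))^\alpha$. Here $C$ is independent of $k$ and $X$.
\item The oscillation
\[
\cE_k(X)=\sup\{|T_Y-T_X|:Y\in\Sigma_k\cap B_{h(X)/2}(X)\}
\]
tends to $0$ as $k\to\infty$, uniformly in $X$.
\item There is $X^+\in\Sigma_k\cap B_{h(X)/2}(X)$ with $h(X^+)\ge(1+\kappa)h(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:lower}, (B2) and $1+\beta<2$. If one of (a)--(c) failed along a sequence $X_k$, we would apply Proposition \ref{prop:flat} with $r_k=h(X_k)$. Theorem \ref{thm:allard} then gives a contradiction, since $|\nabla h|=4\kappa$ on a model half-hyperplane.
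\end{proof}

Given $t\ge h(X)$ with $B_{t/\kappa}(X)\subset B_5$, iterate (c) until the height first reaches $t$. We obtain a \emph{chain} $X=X^0,\dots,X^j$ whose heights grow by factors in $[1+\kappa,\frac32]$. It lies in $B_{t/\kappa}(X)$ and satisfies
\begin{equation}\label{eq:chain}
t\le h(X^j)\le\tfrac32t,\qquad j\le C(\beta)\Big(1+\log\frac t{h(X)}\Big),\qquad |T_X-T_{X^j}|\le\sum_{i<j}\cE_k(X^i).
\end{equation}

Rotate $P$ so that $H=\{x_2=\lambda x_1\}\cap\HH$, where $|\lambda|=\beta/\sqrt{1-\beta^2}$. Write $z=(x_1,y)$ and
\[
Q_R=\{z:0<x_1<R,\ |y|<R\},\qquad \cC_R=\{X:0\le x_1<R,\ |y|<R,\ |x_2|<(|\lambda|+2)R\}.
\]

\begin{lemma}\label{lem:graph}
Let $R>0$ and $0\le t_k\to0$. Suppose that $\Sigma_k\cap\cC_R\cap\{h>t_k\}$ is a $C^1$ hypersurface whose tangent planes converge uniformly to that of $H$. Then for large $k$ it is a graph $x_2=u_k(z)$ over $Q_R\cap\{x_1>t_k\}$.
\end{lemma}

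\begin{proof}
By \eqref{eq:model}, $|x_2|<(|\lambda|+\frac12)R$ on $\Sigma_k\cap\cC_R$ for large $k$. So $X\mapsto z$ is a proper local diffeomorphism from this hypersurface to $Q_R\cap\{x_1>t_k\}$, and hence a covering. By Theorem \ref{thm:allard}, exactly one point lies over $(R/2,0)$.
\end{proof}

\section{Improvement of oscillation}\label{sec:decay}

\begin{proposition}\label{prop:decay}
There is $M\ge2$ such that, for all large $k$ and all $X\in\Sigma_k\cap B_2$ with $0<h(X)\le1/M$,
\[
\cE_k(X)\le\tfrac12\sup\{\cE_k(Y):Y\in\Sigma_k\cap B_{Mh(X)}(X),\ h(Y)>0\}+h(X).
\]
\end{proposition}

\begin{proof}
Otherwise, along a subsequence, the inequality fails at points $X_k$ with constants $M_k\to\infty$. Put $r_k=h(X_k)$ and $\eps_k=\cE_k(X_k)$, so that $r_k<\eps_k\to0$. Rescale at $(\bar X_k,r_k)$ and keep the same notation. Since $\cE_k$ is scale invariant, we now have
\begin{equation}\label{eq:contra}
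h(X_k)=1,\qquad\cE_k(X_k)=\eps_k,\qquad\cE_k\le2\eps_k\ \text{ in }B_{M_k}(X_k),
\end{equation}
and the conclusions of Corollary \ref{cor:flat} hold in $B_{M_k}(X_k)$. Both $|Dg_k|$ and the constant in \eqref{eq:stat} are now at most
\[
\Lambda_k=\mu_kr_k/R_k=o(\eps_k).
\]
By Proposition \ref{prop:flat}, a subsequence converges to a $\beta$-model. After a rigid motion of $\HH$, its half-hyperplane is $H=\{x_2=\lambda x_1\}\cap\HH$ and $X_k=(1,\lambda,0)$.

Put $z_0=(1,0)$ and $t_k=\eps_k^2$. Fix $R\ge2$ and take $k$ large depending on $R$. Constants $C$ depend only on $n$ and $\beta$, while $O(\cdot)$ may also depend on $R$ and on test functions.

\smallskip
\emph{Step 1: the tilt grows logarithmically.} Let $Y\in\Sigma_k\cap\cC_R$ with $h(Y)>0$. Follow chains from $Y$ and from $X_k$ up to height $R$. Their endpoints lie in $B_{CR}\cap\{h\ge R\}$, where $\Sigma_k$ is a single graph close to $H$ by Theorem \ref{thm:allard}. So the endpoints can be joined in $\Sigma_k\cap\{h\ge R\}$ by at most $C$ steps of length less than $R/2$. By \eqref{eq:chain} and \eqref{eq:contra},
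\[
|T_Y-T_{X_k}|\le C\eps_k(\log R+|\log h(Y)|).
\]
The right side tends to $0$ uniformly for $h(Y)>t_k$, and $T_{X_k}$ tends to the plane of $H$. Lemma \ref{lem:graph} therefore gives graph functions $u_k$. Put $p_k=Du_k(z_0)$, so that $p_k\to p=(\lambda,0)$. The functions
\[
v_k(z)=\eps_k^{-1}\big(u_k(z)-u_k(z_0)-p_k\cdot(z-z_0)\big)
\]
satisfy
\begin{equation}\label{eq:log}
|Dv_k|\le C(\log R+|\log x_1|)\qquad\text{in }Q_R\cap\{x_1>t_k\}.
\end{equation}

\emph{Step 2: the remaining strip is negligible.} Choose a smooth $f$ with $f(0)=0$, $f'\ge0$, $f'=1$ on $[0,t_k]$, and $f\le2t_k$. Let $\eta\ge0$ be a cutoff equal to $1$ on $\cC_R$. The field $f(h)\eta e_1$ vanishes on $P$, so \eqref{eq:stat} and \eqref{eq:g} give
\[
\int f'(h)\,\eta\,\big(|\nabla_Sh|^2-C\mu_k\big)\,dV_k\le O(t_k).
\]
By Corollary \ref{cor:flat}, $|\nabla_Sh|\ge\kappa$ holds $V_k$-a.e.\ on $\spt\eta$. Hence
\begin{equation}\label{eq:strip}
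\|V_k\|(\cC_R\cap\{h\le t_k\})=O(t_k)=o(\eps_k).
\end{equation}

\emph{Step 3: the equation.} Let $\psi(z)$ be a $C^1$ function with compact support in $\{0\le x_1<R,\ |y|<R\}$. It need not vanish on $\{x_1=0\}$. Let $\chi(x_2)$ be a cutoff equal to $1$ for $|x_2|\le(|\lambda|+1)R$ and supported in $|x_2|<(|\lambda|+2)R$. We test \eqref{eq:stat} with the tangential field $\varphi=\chi\psi e_2$, extended arbitrarily to $\{h<0\}$.

The wall term is $\int b_k\chi'(x_2)\psi(0,y)\,d\sigma$. The two parts of $P\cap\cC_R$ where $|x_2|>(|\lambda|+1)R$ are convex and disjoint from $\Sigma_k$. So $b_k$ equals a constant plus $O(\Lambda_k)$ on each of them. Thus the wall term is a constant multiple of $\int\psi(0,y)\,dy$, plus $O(\Lambda_k)$.

Let $F(G,q)$ be the area element of a graph with gradient $q$ in the constant metric $G$. Put $A=D_qF$ and $A_k=A(g_k(0),\cdot)$. The flow of $\varphi$ moves the graph of $u_k$ to that of $u_k+s\psi$. Hence the graph contributes to $\delta^{g_k}V_k(\varphi)$ the amount
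\[
\int_{\{x_1>t_k\}}\big(A(g_k,Du_k)\cdot D\psi+O(\Lambda_k|\psi|)\big)\,dz,
\]
where $g_k$ is evaluated on the graph. Write $A(g_k,Du_k)=A_k(p_k)+\eps_k(a_kDv_k+E_k)$, with
\[
a_k=\int_0^1DA_k\big(p_k+s(Du_k-p_k)\big)\,ds,\qquad E_k=\frac{A(g_k,Du_k)-A_k(Du_k)}{\eps_k}.
\]
Since $Du_k\to p$ uniformly and $\Lambda_k=o(\eps_k)$, we have $E_k\to0$ and
\[
a_k\to a=D_qA(\delta,p)=(1+\lambda^2)^{-1/2}\operatorname{diag}\big((1+\lambda^2)^{-1},1,\dots,1\big),
\]
both uniformly. By Theorem \ref{thm:allard}, $a_k$ and $E_k$ are also bounded in $C^\alpha_{\rm loc}(Q_R)$.

The constant vector $A_k(p_k)$ contributes a constant multiple of $\int\psi(0,y)\,dy$, plus $O(t_k)$. Using \eqref{eq:strip} and dividing by $\eps_k$, we obtain
\begin{equation}\label{eq:lin}
\int_{\{x_1>t_k\}}(a_kDv_k+E_k)\cdot D\psi\,dz=c_k\int\psi(0,y)\,dy+o(1),
\end{equation}
with constants $c_k$ independent of $\psi$.

\smallskip
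\emph{Step 4: the limit.} For $\psi$ supported in a fixed compact subset of $Q_R$, the wall and the strip do not contribute, and the error in \eqref{eq:lin} is at most $o(1)\int|\psi|$. So $\dv(a_kDv_k+E_k)$ is locally uniformly bounded. By \eqref{eq:log} and the interior Schauder estimate \cite[Theorem 8.32]{GT}, $v_k$ is bounded in $C^{1,\alpha}_{\rm loc}(Q_R)$. Letting $R\to\infty$, a diagonal subsequence converges in $C^1_{\rm loc}(\{x_1>0\})$ to a function $v$. It satisfies \eqref{eq:log} in every $Q_R$, and $Dv(z_0)=0$.

By \eqref{eq:log} and dominated convergence, the left side of \eqref{eq:lin} converges. So $c_k$ converges too, and there is a constant $c$ with
\[
\int_{\{x_1>0\}}aDv\cdot D\psi\,dz=c\int\psi(0,y)\,dy\qquad\text{for all }\psi\in C^1_c(\R^n).
\]
The function $w=v+cx_1/a_{11}$ satisfies the same identity with zero on the right. As $a$ is diagonal, the even extension of $w$ is a $W^{1,1}_{\rm loc}$ solution of $\dv(aDw)=0$ in $\R^n$. It is thus harmonic after a dilation of $x_1$. By \eqref{eq:log}, the mean of $|Dw|$ on the ball of radius $R$ grows at most like $\log R$. Liouville's theorem shows that $Dw$ is constant.

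Therefore $Dv\equiv Dv(z_0)=0$, and $Dv_k\to0$ uniformly on $\{|z-z_0|\le\frac12\}$. This gives $\cE_k(X_k)=o(\eps_k)$, contradicting \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
Let $N=M+1$, and for $0<t\le N/M$ put
\[
e_k(t)=\sup\{\cE_k(X):X\in\Sigma_k\cap B_{1+t},\ 0<h(X)\le t\}.
\]
For large $k$ we have $e_k\le1$, and Proposition \ref{prop:decay} gives $e_k(t)\le\frac12e_k(Nt)+t$ for $t\le1/M$. Define $\gamma_0\in(0,1)$ by $N^{\gamma_0}=\frac32$. By induction, $e_k(t)\le\max\{4,M\}\,t^{\gamma_0}$. Thus
\begin{equation}\label{eq:rate}
\cE_k(X)\le Ch(X)^{\gamma_0}\qquad\text{on }\Sigma_k\cap B_1\cap\{h>0\},
\end{equation}
with $C$ independent of $k$.

Fix $\rho>0$ so small that chains from $\cC_\rho$ up to height $\rho$ stay in $B_1$. By \eqref{eq:chain} and \eqref{eq:rate}, the tangent plane changes along such a chain by at most
\[
\sum_{i\ge0}\min\Big\{\sup_{B_1}\cE_k,\ C(1+\kappa)^{-i\gamma_0}\Big\},
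\]
which tends to $0$ by Corollary \ref{cor:flat}(b). At the top of the chain the tangent plane converges to that of $H$, by Theorem \ref{thm:allard}. So Lemma \ref{lem:graph} applies with $t_k=0$. For large $k$, the set $\Sigma_k\cap\cC_\rho\cap\{h>0\}$ is the graph of a function $u$ on $Q_\rho$ with $|Du|\le|\lambda|+1$.

Let $c=c(\beta)>0$ be small. For $z,z'\in Q_\rho$ with $|z-z'|\le cx_1$, \eqref{eq:rate} and Corollary \ref{cor:flat}(a) give
\[
|Du(z)-Du(z')|\le C\min\Big\{x_1^{\gamma_0},\Big(\frac{|z-z'|}{x_1}\Big)^\alpha\Big\}\le C|z-z'|^\gamma,\qquad\gamma=\frac{\alpha\gamma_0}{\alpha+\gamma_0}.
\]
For arbitrary $z,z'\in Q_{\rho/4}$, raise both points by $|z-z'|$ in steps of geometrically increasing length. Then join the raised points by a bounded number of steps. Summing the estimate over these steps shows that $u\in C^{1,\gamma}(\overline{Q_{\rho/4}})$.

Finally, $\|V_k\|(P\cap B_5)=0$, so near $0$ the set $\Sigma_k$ is the closure of this graph.
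\end{proof}

\section{Proof of Main Results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:G}, and hence of Theorem \ref{thm:E} and Corollary \ref{cor:angle}]
After a $C^2$ change of coordinates, $X=0$, $\Omega=\HH$ near $0$, and $g(0)=\delta$. Let $J$ be the area element of $g$ on $P$. Put
\[
\zeta=-J\cos\theta,\qquad\beta=|\zeta(0)|<1,\qquad W=(U\cap\{\zeta>0\})\cup(\{\zeta<0\}\setminus U),
\]
and
\[
b=|\zeta|1_W=\zeta1_U+\max\{-\zeta,0\}.
\]
For tangential $\varphi$ we have $-\delta^g|U|(\cos\theta\,\varphi)=\int_U\dv_P(\zeta\varphi)\,d\sigma$. Since $\zeta$ and $\max\{-\zeta,0\}$ are Lipschitz, \eqref{eq:angle} shows that $(V,b,g)$ is $CR$-stationary in $B_R$ for all small $R$.

Let $\rho_k\to0$ be radii along which $V$ blows up to $|H|$. By Lemma \ref{lem:mono}, the rescalings at $(0,\rho_k)$ form a blow-up sequence with $R_k=\rho_k^{-1/2}$. If $\beta=0$, it has type $0$. If $\beta>0$, then \eqref{eq:stat} and the bounded first variation of $V$ show that $b$ has bounded variation near $0$, and hence so does $1_W=b/|\zeta|$. The sequence then has type $\beta$. This is our only use of the bound on the first variation.

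Take a limit $(|H|,b')$, and note that $0\le b'\le\beta$. Since $H\subset\HH$, the linear subspace $L=\partial H$ lies in $P$. If $H\subset P$, stationarity would make $1_H+b'$ constant on $P$, which is impossible because $\beta<1$. So $H\cap P=L$. Stationarity now shows that $b'$ equals constants $c_\pm$ on the two sides $P_\pm$ of $L$, and that
\[
c_+-c_-=-\cos\measuredangle(H,P_+).
\]
If $\beta=0$, the limit is a $0$-model, and Theorem \ref{thm:eps} applies.

Let $\beta>0$. On $P_\pm$ we have $\Theta'=2c_\pm<1+\beta$. So $K'\subset L$ by Lemma \ref{lem:K}, and (B4) gives $c_\pm\in\{0,\beta\}$. Put $K=\spt|D1_W|$. There are three cases.

\smallskip
\emph{(i) $H$ is not orthogonal to $P$.} Then $c_+\neq c_-$, so the limit is a $\beta$-model and Theorem \ref{thm:eps} applies. In terms of $U$, the angle between $H$ and the blow-up of $U$ is $\theta(0)$.

\smallskip
\emph{(ii) $H$ is orthogonal to $P$ and $0\notin K$.} Then $b$ is Lipschitz near $0$, so we may replace it by $0$. The new sequence has type $0$, and Theorem \ref{thm:eps} applies.

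\smallskip
\emph{(iii) $H$ is orthogonal to $P$ and $0\in K$.} This is exactly the exceptional case. Here $c_+=c_-$, and Lemma \ref{lem:K} gives $1+2c_+=\Theta'(0)\ge1+\beta$. Hence $b'\equiv\beta$, which is the assertion about the density of $U$.

Suppose that $\Sigma$ were a $C^1$ hypersurface with boundary near $0$. Its blow-up is $\Sigma'=H$, by (B1) and (B4). So $\Sigma$ is transversal to $P$ near $0$, and $\Sigma\subset\HH$ forces $\Sigma\cap P\subset\partial\Sigma$ there. Since $b$ is locally Lipschitz on $P\setminus\Sigma$, we have $K\subset\Sigma\cap P$. Thus, near $0$, $K$ lies in the projection of $\partial\Sigma$ to $P$, which is a $C^1$ graph over $L$. On each side of this graph $1_W$ is constant, and both constants equal $1$ because $b'\equiv\beta$. This contradicts $0\in K$.

\smallskip
Next, suppose that there were exceptional points, for varying data in dimension $n$, with $\beta=\beta^j\to0$. At the $j$th point the rescalings converge to $(|H|,\beta^j)$, where after a rotation $H$ is a fixed orthogonal half-hyperplane. A diagonal choice of rescalings gives a sequence of type $0$ converging to $(|H|,0)$. By Theorem \ref{thm:eps} the $j$th point is regular for large $j$, contradicting (iii). This proves the existence of $\eps(n)$.

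Finally, near a point that is not exceptional, $V$ has a multiplicity-one tangent half-hyperplane at every $Y\in\Sigma\cap P$. The computation above, carried out at $Y$, shows that it is orthogonal to the wall or makes the angle $\theta(Y)$ with $U$. Since non-orthogonality is an open condition, Corollary \ref{cor:angle} follows.
\end{proof}

\appendix
\section{Interior Regularity under $C^1$ Metrics}\label{app}

Theorem \ref{thm:allard} for $C^1$ metrics is used as a standard tool in both \cite{Wan} and \cite{DEGL}. For completeness we deduce it from two published results.

\begin{enumerate}[\normalfont(a)]
\item K\"all\'en \cite{Kal}: a $C^1$ metric on a closed smooth manifold is induced by a $C^{1,1/4}$ embedding into some $\R^N$.
\item Bourni and Volkmann \cite[Theorem 1.2]{BV}: there are $\delta_0,\tau\in(0,1)$, depending on $n,N,\alpha$, with the following property. Let $\hat V$ be an integral $n$-varifold in $B_\rho\subset\R^N$ with $0\in\spt\|\hat V\|$ and $\|\hat V\|(B_\rho)\le(1+\delta_0)\omega_n\rho^n$. Suppose that
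\[
|\delta\hat V(\xi)|\le\delta_0(s/\rho)^\alpha\int|D_S\xi|\,d\hat V
\]
whenever $\xi\in C^1_c(B_s(Y))$ and $B_s(Y)\subset B_\rho$, where $D_S$ is the derivative along $S$. Then $\spt\|\hat V\|\cap B_{\tau\rho}$ is a $C^{1,\alpha}$ graph with uniform scale-invariant estimates.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:allard}]
It suffices to argue locally and along a subsequence. So let $O=B_2$ and $\|g_k-\delta\|_{C^1}\le4^{-k}$. Cut off $g_k-\delta$ outside $B_1$, shrink by a factor comparable to $2^{-k}$, and place the results on disjoint balls of a flat torus. This defines a single $C^1$ metric. Applying (a) and scaling back, we obtain isometric embeddings $\Phi_k:(B_1,g_k)\to\R^N$ with $[D\Phi_k]_\alpha\to0$. After rigid motions, they converge in $C^{1,\alpha}$ to the standard inclusion. Put $\hat V_k=(\Phi_k)_\#V_k$.

Let $\xi$ be supported in $B_s(Y_0)$, where $Y_0=\Phi_k(X)$. Use $\varphi=g_k(X)^{-1}D\Phi_k(X)^{T}(\xi\circ\Phi_k)$ as a test field for $V_k$. Comparing $g_k$ and $D\Phi_k$ with their values at $X$ gives
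\[
|\delta\hat V_k(\xi)|\le o(1)\int\big(s^\alpha|D_S\xi|+|\xi|\big)\,d\hat V_k .
\]
For $f\ge0$, the choice $\xi=f(Y)(Y-Y_0)$ yields $\int f\,d\hat V_k\le Cs\int|D_Sf|\,d\hat V_k$. Taking $f$ to approximate $|\xi|$, we can drop the term $|\xi|$ above.

Since $\hat V_k\to|T|$ locally, (b) applies at a fixed radius around every point of the support in a smaller ball. Pulling back by $\Phi_k$ gives uniform $C^{1,\alpha}$ bounds. Compactness and $V_k\to|T|$ then give a single graph converging to $T$ in $C^1$. Its multiplicity is one by the monotonicity formula.
\end{proof}

\end{document}
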